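\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hr}{\mathcal H_{\rm r}}
\newcommand{\Or}{\Omega_{\rm r}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hU}{\widehat U}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\n}{\mathbf n}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textbf{What Does It Cost to Lose Information to the Vacuum?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can information leave the visible universe without taking energy with it? We
treat a process of finite duration as a quantum gate on a relativistic field
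theory in $3+1$ dimensions, and assume that the gate is causal and leaves the
vacuum unchanged. We prove that its environment is then itself a local quantum
field theory of positive energy, initially in a vacuum state, and that
information is locally conserved in the pair. We also bound what this reservoir
can take. A signal of radius $r$ and energy $E$ that loses energy $\Delta E$ in
a gate of range $R$ can be restored with infidelity at most
$c\sqrt{\ell\,\Delta E\,(1+\ell E)}$, where $\ell=r+R$ and $c$ is the same for
all theories, massless ones included. In a massive theory every input with
$\Delta E\le\mu$ can be restored with fidelity at least $(1-\Delta E/\mu)^2$,
where $\mu$ is the smaller of the mass gap and half the continuum threshold.
This second bound is optimal. The decoder may use a classical parameter that is
independent of the signal and is absent when the gate clusters.
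\end{abstract}

\section{Introduction}

Suppose that whatever seems to vanish in a black hole has been passed to a
reservoir that looks to us like empty space. Hitchcock \cite{H} put forward this
picture, with the black hole as a logic gate and with conservation of energy as
the model for a conservation law of information. He gave no proof. Read
globally, the law is Stinespring's theorem \cite{St}: every channel becomes an
isometry once an environment is added. The no-hiding theorem \cite{BP} places in
that environment any state that has disappeared completely. Neither result says
where the information is, whether the environment is a physical system, or what
the transfer costs.

The link with energy has been debated since Banks, Susskind and Peskin
\cite{BSP} argued that loss of purity conflicts with locality or with
energy--momentum conservation. Ways around their argument appear in
\cite{Sr,UW,OR,Ni}. For relativistic fields, the closest general result we know
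is Myrvold's \cite{My}: a Markovian collapse dynamics with localized Kraus
operators and only standard degrees of freedom is deterministic if its vacuum is
stable. That result gives no quantitative bound. It also does not cover a field
that mixes with a hidden copy of itself, a process which is causal, keeps the
vacuum and does lose information. Vacuum-preserving channels of local nets are
studied in \cite{BDG,Gi}, assuming strict locality and covariance. The cost of
purifying Hawking radiation by vacuum fluctuations of the visible field is
studied in moving mirror models \cite{Wi,HSU,Wa}. Causality alone does not
provide a local environment: there are no-signalling channels that violate
Tsirelson's bound, both for finite systems \cite{BGNP} and for the free scalar
field \cite{MSN}.

We show that causality together with a stable vacuum both produces Hitchcock's
reservoir and limits it. Theorem~\ref{cons} constructs the reservoir as a local
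quantum field theory, which makes the conservation law local and rules out
violations of Tsirelson's bound. Theorem~\ref{cost} bounds the information that
the visible world loses by the energy that it loses. We assume no Markov
property, no symmetry of the gate, no conservation of energy, no bound on the
number of species and no asymptotic completeness.

\section{Which Gates Leave the Vacuum Alone?}

We work in Minkowski space, with $\hbar$ and the speed of light equal to one. Our
double cones and wedges are
\[
O(x,r)=\{y:|y^0-x^0|+|\mathbf y-\mathbf x|<r\},\qquad
W=W_\n+a,\quad W_\n=\{y:\n\cdot\mathbf y>|y^0|\},
\]
where $\n$ is a unit vector. Write $O^R=O(x,r+R)$, $W^R=W-R\n$ and
$W'=W_{-\n}+a$. Note that $O\subset W$ if and only if $O^R\subset W^R$, and that
$((W^R)')^R=W'$. Any two spacelike separated double cones lie in some pair $W$,
$W'$.

A \emph{local theory} $(\A,U,\Omega)$ consists of von Neumann algebras $\A(O)$ on
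a separable Hilbert space $\HH$, which increase with $O$ and commute at spacelike
separation. They are covariant under translations
$U(x)=e^{i(x^0H-\mathbf x\cdot\mathbf P)}$ with $H\ge|\mathbf P|$. The invariant
unit vector $\Omega$ is cyclic for their union, whose elements we call local. We
write $\omega=\langle\Omega,\cdot\,\Omega\rangle$ and $C(x)=U(x)CU(-x)$.

Let $\A(W)$ be generated by the $\A(O)$ with $O\subset W$. By the Reeh--Schlieder
argument, $\Omega$ is cyclic and separating for it. Borchers' theorem \cite{Bo}
says that its modular operator and conjugation obey
\begin{equation}\label{bor}
\Delta_W^{it}U(x)\Delta_W^{-it}=U(\Lambda_\n(-2\pi t)x),\qquad
J_WU(x)J_W=U(j_\n x).
\end{equation}
Here $\Lambda_\n(s)$ is the boost of rapidity $s$ along $\n$, and $j_\n$ reverses
$x^0$ and $\n\cdot\mathbf x$.

For the \emph{visible} theory we also assume $\ker H=\mathbb C\Omega$ and wedge
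duality $\A(W)'=\A(W')$, which holds for Wightman theories \cite{BW}. We take
$\A(O)=\bigcap_{W\supset O}\A(W)$. This can be arranged by enlarging $\A(O)$,
which does not change the wedge algebras. Each $\A(W)$ is a factor. Indeed, for
central $z$ the vector $z\Omega$ is fixed by $\Delta_W^{it}$. By (\ref{bor}) it is
then fixed by the two lightlike translations that the boosts rescale, so it lies
in $\ker H$. It follows that the local operators are weakly dense in $B(\HH)$.

A \emph{gate of range $R$} is a normal unital completely positive map $\Phi$ on
$B(\HH)$ such that
\begin{equation}\label{gate}
\omega\circ\Phi=\omega,\qquad \Phi(\A(W))\subset\A(W^R)
\end{equation}
for every wedge whose edge lies in the plane $x^0=0$. The second condition says
that no signal travels farther than $R$. A gate thus describes the evolution of
all of space during a time $R$, including any black holes that form and decay in
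that time.

Let $\Phi(A)=V^*(A\otimes1)V$ be the minimal Stinespring dilation, with
$V:\HH\to\HH\otimes\Hr$. Hats will denote objects of the pair: $\hU=U\otimes
U_{\rm r}$, $\hO=\Omega\otimes\Or$ and $\hA(O)=\A(O)\,\bar\otimes\,\N(O)$.

\begin{theorem}[Conservation]\label{cons}
For every gate of range $R$, the space $\Hr$ carries a local theory
$(\N,U_{\rm r},\Or)$. There is a unital $*$-homomorphism $\pi$ from the local
operators of $\A$ into $B(\HH\otimes\Hr)$ such that
\begin{gather}
V\Omega=\hO,\qquad VU(x)=\hU(x)V,\qquad VC=\pi(C)V,\label{inter}\\
\pi(\A(O))\subset\hA(O^R),\qquad V^*\hA(O)V\subset\A(O^R).\label{incl}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} For two input states, let $I_{\rm in}(O)$ be their relative entropy on
$\A(O)$, and let $I_{\rm out}(O)$ be that of their images under $V$ on $\hA(O)$.
Then
\[
I_{\rm in}(O)\le I_{\rm out}(O^R)\le I_{\rm in}(O^{2R}).
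\]
{\rm(ii)} Let $O_1^R,\dots,O_k^R$ be mutually spacelike. Let party $j$ act in $O_j$
before the gate and measure in $O_j$ after it. Then the correlations are those of
commuting measurements on a fixed state. In particular they obey Tsirelson's
bound.
\end{corollary}

For an input $\rho$ of finite energy $E=\tr\rho H$, let
$\Delta E=E-\tr\Phi_*(\rho)H$ be the energy lost. By (\ref{inter}) it is the
mean energy of the reservoir after the gate, so $0\le\Delta E\le E$. A
\emph{signal of radius $r$} is a mixture of unit vectors $C\Omega$ with
$C\in\A(O(0,r))$ and $\|C^*\Omega\|\le1$. All states prepared from the vacuum by
unitaries in $\A(O(0,r))$ qualify.

A randomly chosen global symmetry costs no energy but spoils coherence, so the
decoder must be told which symmetry was chosen. This is the role of $\alpha$
below, named after the $\alpha$-parameters of \cite{Co,GS}. We say that $\Phi$
\emph{clusters} if, for all local $A_i$ and $C_i$,
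\[
\omega\big(C_1\,\Phi(A_1A_2(x))\,C_2(x)\big)\to
\omega(C_1\Phi(A_1))\,\omega(\Phi(A_2)C_2)
\]
as $x$ tends to spatial infinity.

\begin{theorem}[Cost]\label{cost}
For every gate of range $R$ there are a decomposition
$\Phi=\int\Phi_\alpha\,d\alpha$ into channels, over a probability space, and
decoding channels $\mathcal D_\alpha$. All of these depend only on $\Phi$, and
the probability space is a single point if $\Phi$ clusters. The mean entanglement
fidelity $F(\rho)$ of $\mathcal D_\alpha\circ\Phi_{\alpha*}$ obeys the following
bounds.

{\rm(a)} There is a numerical constant $c$, independent of the theory and the gate,
such that for every signal of radius $r$,
\[
1-F(\rho)\le c\,\sqrt{\ell\,\Delta E\,(1+\ell E)},\qquad \ell=r+R.
\]

{\rm(b)} Suppose that the spectrum of the mass operator on $\Omega^\perp$ has
minimum $m>0$. Let $M$ be its least accumulation point and put $\mu=\min(m,M/2)$.
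Then the reservoir Hamiltonian has no spectrum in $(0,\mu)$, and for every input
of finite energy,
\[
F(\rho)\ge(1-\Delta E/\mu)_+^2 .
\]
For all $0<m\le M\le2m$ there are a theory and a gate for which this bound is
attained in the limit, at every value of $\Delta E/\mu$ in $[0,1]$.
\end{theorem}

\subsection{Energy flow through a gate}

Since $\omega$ is pure and preserved, $V\Omega=\Omega\otimes\Or$ for a unit vector
$\Or$. For $f\in\Hr$ let $K_f=(1\otimes\langle f|)V$. By minimality, $f\mapsto
K_f$ is injective.

Say that a bounded operator $T$ \emph{respects} a family of wedges if there is a
constant $b$ such that, for every $W$ in the family,
\begin{equation}\label{resp}
\|ATC\Omega\|\le b\,\|C\|\,\|A\Omega\|\qquad(C\in\A(W),\ A\in\A(W^R)').
\end{equation}
Then $A\Omega\mapsto ATC\Omega$ defines an operator $\widetilde C\in\A(W^R)$ with
$\widetilde C\Omega=TC\Omega$ and $\|\widetilde C\|\le b\|C\|$.

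\begin{lemma}\label{lower}
Let $|v|<1$, $H_v=H-v\,\n\cdot\mathbf P$ and $W_L=W_\n-L(v,\n)$. If $T$ respects
the wedges $W_L'$, $L>0$, then $T$ maps each spectral subspace $\{H_v\le\lambda\}$
into itself.
\end{lemma}

\begin{proof}
Write the modular operators of $W_L$ and $W_L+R\n$ as $e^{-2\pi Lh_L}$ and
$e^{-2\pi L\tilde h_L}$. By (\ref{bor}),
$\Delta_{W_\n+a}^{it}=U(a-\Lambda_\n(-2\pi t)a)\Delta_{W_\n}^{it}$. Replace $t$ by
$t/2\pi L$ and let $L\to\infty$. Then $e^{-ith_L}$ and $e^{-it\tilde h_L}$ tend
strongly to $e^{-itH_v}$. Bounded continuous functions of $h_L$ and $\tilde h_L$
therefore converge strongly too.

Let $C$ be local, so that $C\in\A(W_L)$ for large $L$. Let
$g\in C_c^\infty(-\infty,\lambda)$ and write
$e^{\pi Ls}g(s)=\int g_L(t)e^{-its}dt$. Then $\|g_L\|_1=O(Le^{\pi L\lambda})$. Put
\[
X=\int g_L(t)\,e^{-ith_L}Ce^{ith_L}\,dt\in\A(W_L),\qquad
B=J_{W_L}X^*J_{W_L}\in\A(W_L').
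\]
Then $B\Omega=\Delta_{W_L}^{1/2}X\Omega=g(h_L)C\Omega$. By hypothesis,
$TB\Omega=\widetilde B\Omega$ with $\widetilde B\in\A(W_L+R\n)'$. Hence
\[
\|e^{\pi L\tilde h_L}\,Tg(h_L)C\Omega\|=\|\widetilde B^*\Omega\|
=O(Le^{\pi L\lambda}).
\]
If $g'$ is bounded, continuous and supported in $[\lambda',\infty)$ with
$\lambda'>\lambda$, this gives $g'(\tilde h_L)Tg(h_L)C\Omega\to0$. So
$g'(H_v)Tg(H_v)=0$, and the claim follows.
\end{proof}

Suppose that the inclusion in (\ref{gate}) holds for a wedge $W$ and for
$(W^R)'$. With $A$ and $C$ as in (\ref{resp}), $\Phi(A^*A)$ commutes with $C$, so
\[
\|(A\otimes1)VC\Omega\|^2=\|C\,\Phi(A^*A)^{1/2}\Omega\|^2
\le\|C\|^2\|A\Omega\|^2 .
\]
Thus every $K_f$ satisfies (\ref{resp}). So does $K_{\Or}^*$, because
$K_{\Or}^*C\Omega=\Phi(C)\Omega$.

Lemma~\ref{lower} with $v=0$ applies to both $K_{\Or}$ and its adjoint, so
$K_{\Or}$ commutes with $H$. For local $A$ and a time translation $x$, the
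operators $\Phi(A(x))$ and $\Phi(A)(x)$ therefore agree on $\Omega$. They lie in a
common wedge algebra, so they are equal. Hence (\ref{gate}) holds for all wedges.
Repeating the argument for all $v$ and $\n$ shows that $\Phi$ commutes with all
translations. For local internal symmetries, automatic translation invariance
goes back to Landau and Wichmann \cite{LW}.

By uniqueness of the minimal dilation, there is a continuous unitary
representation $U_{\rm r}$ on $\Hr$ with $VU(x)=\hU(x)V$. It fixes $\Or$, and
\begin{equation}\label{Kcov}
K_{U_{\rm r}(x)f}=U(x)K_fU(-x).
\end{equation}
Let $\psi$ have $H_v$-spectrum in $[\lambda-\delta,\lambda]$. On $V\psi$ we have
$H_v+H_{{\rm r},v}\ge\lambda-\delta$. Lemma~\ref{lower}, applied to all $K_f$,
also gives $H_v\le\lambda$ there. So $H_{{\rm r},v}\ge-\delta$ on $V\psi$. Such
$\psi$ are total for each $\delta>0$, and minimality gives $H_{{\rm r},v}\ge0$.
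As $v$ and $\n$ are arbitrary, $H_{\rm r}\ge|\mathbf P_{\rm r}|$.

\subsection{Information flow into the reservoir}

\begin{proof}[Proof of Theorem~\ref{cons}]
\emph{Step 1: a total set.} Let $D$ be an open region that contains arbitrarily
large double cones. We claim that the vectors $(X\otimes1)V\psi$, with $X$
localized in $D$, are total in $\HH\otimes\Hr$. Let $\eta$ be orthogonal to them
and let $X$ be any local operator. For $x$ in some open set,
\[
0=V^*(X(x)\otimes1)\eta=U(x)\,V^*(X\otimes1)\hU(-x)\eta .
\]
The function $V^*(X\otimes1)\hU(-x)\eta$ is the boundary value of a function
holomorphic in a tube, because $\hU$ has positive energy. So it vanishes for all
$x$. Taking $x=0$ and using minimality gives $\eta=0$.

\emph{Step 2: the homomorphism.} We use Arveson's commutant lifting \cite{Ar},
which is close to the argument of \cite{ESW}. For $C\in\A(W)$ define
\[
\pi_W(C)\,(X\otimes1)V\psi=(X\otimes1)VC\psi,\qquad X\in\A(W^R)' .
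\]
For any $X_i\in\A(W^R)'$, the positive matrix $[\Phi(X_i^*X_j)]$ has entries
commuting with $C$. Hence $\pi_W(C)$ is well defined, with norm at most $\|C\|$
and adjoint $\pi_W(C^*)$. By Step 1 it extends to all of $\HH\otimes\Hr$. Thus
$\pi_W$ is a normal unital $*$-homomorphism, $\pi_W(C)V=VC$, and the range of
$\pi_W$ commutes with $\A(W^R)'\otimes1$.

If $W_1$ and $W_2$ do not point in opposite directions, Step 1 applies to
$(W_1^R)'\cap(W_2^R)'$. So $\pi_{W_1}$ and $\pi_{W_2}$ agree on
$\A(W_1)\cap\A(W_2)$. For local operators, opposite directions are joined through
a third wedge. This defines $\pi$ on all local operators. The definition gives
$\hU(x)\pi(C)\hU(-x)=\pi(C(x))$.

\emph{Step 3: the reservoir algebras.} Let $\N(O^R)$ be generated by the slices
$(\varphi\otimes{\rm id})(\pi(C))$, with $C\in\A(O)$ and $\varphi\in B(\HH)_*$. Put
$\N=\mathbb C1$ on double cones of radius at most $R$. Isotony and covariance are
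immediate. The slices applied to $\Or$ include the vectors
$(\langle\phi|\otimes1)VC\Omega$, so $\Or$ is cyclic by minimality. For
$C\in\A(O)$, the operator $\pi(C)$ commutes with $1\otimes\N(O^R)'$. It also
commutes with $\A(W^R)'\otimes1$ for all $W\supset O$, hence with
$\A(O^R)'\otimes1$. The commutation theorem for tensor products gives the first
inclusion in (\ref{incl}).

\emph{Step 4: locality.} We use the theorem of Ge and Kadison \cite{GK}. If
$\mathcal M$ is a factor and $\mathcal P$ is a von Neumann algebra with
$\mathcal M\otimes1\subset\mathcal P\subset\mathcal M\,\bar\otimes\,B(\Hr)$, then
$\mathcal P=\mathcal M\,\bar\otimes\,\mathcal T$ for a von Neumann algebra
$\mathcal T$. Let $O_1^R\subset W$ and $O_2^R\subset W'$. Take
$\mathcal M=\A(W')$, and let $\mathcal P$ be generated by $\mathcal M\otimes1$ and
$\pi(\A(O_2))$. Then $\N(O_2^R)\subset\mathcal T$. The algebra $\pi(\A(O_1))$
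commutes with both sets of generators, hence with $1\otimes\mathcal T$. So its
slices commute with $\mathcal T$, and $\N(O_1^R)$ commutes with $\N(O_2^R)$.

Finally, let $Y\in\hA(O)$ and $W\supset O$. If $C$ is localized in $(W^R)'$, then
$\pi(C)$ commutes with $Y$, so $C$ commutes with $V^*YV$. Hence
$V^*YV\in\A(W^R)$ for all $W\supset O$. This is the second inclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is monotonicity of relative entropy under the two maps in (\ref{incl}),
together with $V^*\pi(C)V=C$. For (ii), let a party with setting $s$ apply a
channel with Kraus operators $C_{s,i}\in\A(O_j)$, and later measure effects
$A_{s,a}\in\A(O_j)$. The operators
$\sum_i\pi(C_{s,i})^*(A_{s,a}\otimes1)\pi(C_{s,i})$ form a measurement in
$\hA(O_j^R)$. These measurements commute for different parties. By (\ref{inter})
they reproduce the joint probabilities in the state $V\rho V^*$.
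\end{proof}

\subsection{Reading the output}

Let $\Pi$ be the spectral projection of $H_{\rm r}$ for $(0,\infty)$, and let
$p=\tr V\rho V^*(1\otimes\Pi)$ be the probability that the reservoir gains energy.
We construct decoders with
\begin{equation}\label{fid}
F(\rho)\ge(1-p)^2 .
\end{equation}

We first decompose the reservoir into pure phases, as in \cite{Ak}. Average a local
operator $N$ of the reservoir over longer and longer translations along the
$x^1$-axis. By locality, every weak limit point $z$ lies in the centre of
$\bigvee_O\N(O)$. By the mean ergodic theorem $z\Or=QN\Or$, where $Q$ projects onto
the vectors invariant under these translations. So the limit points generate an
abelian algebra $\mathcal Z$ with $\overline{\mathcal Z\Or}=Q\Hr$. The vector
$\Or$ is separating for $\mathcal Z$, and $Q\ge1-\Pi$ by the spectrum condition.

For $z\in\mathcal Z$, the operator $1\otimes z$ commutes with every $\pi(C)$. Hence
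$V^*(1\otimes z)V$ commutes with every local $C$ and equals
$\langle\Or,z\Or\rangle1$. Diagonalize $\mathcal Z$ with respect to the
probability measure $d\alpha$ defined by $\Or$. Then
$\Or=\int^\oplus\Omega_\alpha\,d\alpha$ with unit vectors $\Omega_\alpha$, and
$Q=\int^\oplus|\Omega_\alpha\rangle\langle\Omega_\alpha|\,d\alpha$. The identity
just proved says that $V=\int^\oplus V_\alpha\,d\alpha$ with isometries
$V_\alpha$. Put $\Phi_\alpha(A)=V_\alpha^*(A\otimes1)V_\alpha$.

The clustering condition states that $\hU(x)\to|\hO\rangle\langle\hO|$ weakly on
the total set of vectors $(A\otimes1)VC\Omega$. In that case $Q$ has rank one and
$\mathcal Z=\mathbb C1$.

The contraction $G_\alpha=(1\otimes\langle\Omega_\alpha|)V_\alpha$ is a Kraus
operator of $\Phi_\alpha$. Write $G_\alpha=w_\alpha|G_\alpha|$ and set
\[
\mathcal D_\alpha(\sigma)=w_\alpha^*\sigma w_\alpha
+\tr[(1-w_\alpha w_\alpha^*)\sigma]\,|\Omega\rangle\langle\Omega| .
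\]
The entanglement fidelity of a channel with Kraus operators $T_i$ is
$\sum_i|\tr\rho T_i|^2$ \cite{Sc}. One Kraus operator of
$\mathcal D_\alpha\circ\Phi_{\alpha*}$ is $|G_\alpha|\ge G_\alpha^*G_\alpha$. By
Jensen's inequality,
\[
F(\rho)\ge\Big(\int\tr\rho\,G_\alpha^*G_\alpha\,d\alpha\Big)^2
=\big(\tr V\rho V^*(1\otimes Q)\big)^2\ge(1-p)^2 .
\]

It remains to bound $p$ in terms of $\Delta E$. The obstacle is that the reservoir
might record the signal in excitations of arbitrarily small energy.

\subsection{Signals of bounded size}

Fix $O=O(0,\ell)$. Let $\Delta$ be the modular operator of $\A(O)$ on
$\overline{\A(O)\Omega}$, and let $\Delta_{\rm r}$ be that of $\N(O)$ on
$\overline{\N(O)\Or}$. In this subsection $c$ denotes numerical constants.

The first lemma uses the mass decomposition behind the Jost--Lehmann--Dyson
representation \cite{Dy} and the cluster theorem of \cite{AHR}. Its point is the
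very weak dependence on $\|N^*\Or\|$.

\begin{lemma}\label{soft}
For $N\in\N(O)$, $\varepsilon>0$ and $L\ge2$,
\[
\|1_{(0,\varepsilon]}(H_{\rm r})N\Or\|^2\le
c\,(\ell\varepsilon L)^2\big(\|N\Or\|^2+e^{-L}\|N^*\Or\|^2\big).
\]
\end{lemma}

\begin{proof}
Choose units with $2\ell=1$. Let $\nu$ and $\nu^*$ be the energy--momentum
distributions of $N\Or$ and $N^*\Or$. Let $\chi$ be a bounded real function of the
reservoir's mass operator. By (\ref{bor}) for $\N$, it commutes with the Tomita
operator $S_W=J_W\Delta_W^{1/2}$ of each wedge. If $|\mathbf x|>|x^0|+1$, choose
$W\supset O$ with $O+x\subset W'$. Then $S_W^*N(x)\Or=N^*(x)\Or$, and so
\[
\langle\chi N\Or,U_{\rm r}(x)N\Or\rangle
=\langle U_{\rm r}(x)N^*\Or,\chi N^*\Or\rangle .
\]
Disintegrate $\nu$ and $\nu^*$ over the mass $\kappa$, with respect to a common
measure. Since $\chi$ is arbitrary, for almost every $\kappa$ the function
\[
\int e^{iqx}d\nu_\kappa(q)-\int e^{-iqx}d\nu_\kappa^*(q)
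\]
vanishes for $|\mathbf x|>|x^0|+1$. It suffices to prove the bound for each such
$\kappa\le\varepsilon$, with $s=\|\nu_\kappa\|+e^{-L}\|\nu_\kappa^*\|$ in the
bracket. We may assume $\varepsilon L\le e^{-4}/2$, since otherwise it is trivial.

The Cauchy data of this function at $x^0=0$ are supported in the unit ball. Regard
both measures as measures in $\mathbf q$, and let $\check\nu^*_\kappa$ be the
reflection of $\nu^*_\kappa$. By the Paley--Wiener--Schwartz theorem,
\[
q_0(\nu_\kappa+\check\nu^*_\kappa)=a(\mathbf q)\,d^3q,\qquad
\nu_\kappa-\check\nu^*_\kappa=b(\mathbf q)\,d^3q,
\]
with $a$ and $b$ entire of exponential type at most one. Their angular means
$\bar a(k)$ and $\bar b(k)$ are even and entire in $k=|\mathbf q|$. Putting
$k=\sqrt{z^2-\kappa^2}$, we see that $h(z)=2\pi(\bar a(k)+z\bar b(k))$ is entire of
type at most one. On $z>\kappa$, the energy distributions of $\nu_\kappa$ and
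$\nu_\kappa^*$ are $k\,h(z)\,dz$ and $k\,h(-z)\,dz$. There is no atom at a
positive energy.

Let $h_0=\max_{|z|\le1/L}|h(z)|$, $G(z)=\int_0^zw\,h(w)\,dw$ and
$g=2s+2\kappa^2h_0$. Since $|z|\le2k$ for real $|z|\ge2\kappa$, we have $|G|\le g$
on the positive axis and $|G|\le e^Lg$ on the negative axis. The
Phragm\'en--Lindel\"of principle gives $|G(z)|\le g\,e^{L+|\Im z|}$.

Now consider the disc $|z|<L$ slit along $[0,L)$. We have $|G|\le g$ on the slit
and $|G|\le e^{2L}g$ on the circle. The harmonic measure of the circle, seen from
$z$, is $\frac4\pi\Re\arctan\sqrt{-z/L}$. For $|z|\le2/L$ this is at most $4/L$.
Hence $|G|\le e^8g$ there. Cauchy's estimate for $h=G'/z$ on $|z|=1/L$ gives
\[
h_0\le e^8L^2(2s+2\kappa^2h_0).
\]
As $\kappa L\le e^{-4}/2$, it follows that $h_0\le4e^8L^2s$. The weight of
$\nu_\kappa$ at energies in $(0,\varepsilon]$ is at most $h_0\varepsilon^2/2$,
which proves the lemma.
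\end{proof}

\begin{lemma}\label{hardy}
Let $Y=1+\log_+\Delta_{\rm r}$. For $\xi\in\overline{\N(O)\Or}$,
\[
\langle\xi,(\ell H_{\rm r})^{-1}\Pi\,\xi\rangle\le c\,\langle\xi,Y\xi\rangle .
\]
\end{lemma}

\begin{proof}
The vectors $N\Or$ form a core for $\Delta_{\rm r}^{1/2}$, and
$\|\Delta_{\rm r}^{1/2}N\Or\|=\|N^*\Or\|$. So Lemma~\ref{soft} extends to the domain
of $\Delta_{\rm r}^{1/2}$. Let $P_i$, $i\in\mathbb Z$, be the spectral projection of
$\ell H_{\rm r}$ for $(2^{-i-1},2^{-i}]$. Let $Q_j$, $j\ge0$, be that of $Y$ for
$[2^j,2^{j+1})$. Taking $L=2^{j+1}$ gives $\|P_iQ_j\|\le c\min(1,2^{j-i})$.
Therefore
\[
2^{i/2}\|P_i\xi\|\le c\sum_j2^{-|i-j|/2}\;2^{j/2}\|Q_j\xi\| .
\]
Square, sum over $i$ and apply Young's convolution inequality.
\end{proof}

Inequalities of the next type are due to Buchholz, D'Antoni and Longo \cite{BDL};
see also \cite{Lo}. We prove the version that we need.

\begin{lemma}\label{bdl}
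For $\xi$ in the domain of $\Delta^{1/8}$, we have
$\|e^{-\ell H}\xi\|\le\|\Delta^{1/8}\xi\|$.
\end{lemma}

\begin{proof}
For $W\supset O$, the norms $\|\Delta_W^{1/2}\cdot\|$ and $\|\Delta^{1/2}\cdot\|$
agree on $\A(O)\Omega$. The Heinz inequality then gives
$\|\Delta_W^{1/8}\xi\|\le\|\Delta^{1/8}\xi\|$. Put $d=2\sqrt2\,\ell$ and
$\delta=d-2\ell$, and let
\[
W_1=W_\n-\ell\n\supset O,\qquad W_2=W_{-\n}+(\ell+\delta)\n\supset O+\delta\n,
\qquad\eta=U(\delta\n)\xi .
\]
By duality and (\ref{bor}), for imaginary $z$,
\[
\langle\Delta_{W_2}^{\bar z}\eta,\Delta_{W_1}^z\xi\rangle
=\big\langle\eta,\,U\big(id\sin2\pi z,\ d(1-\cos2\pi z)\n\big)\xi\big\rangle .
\]
Both sides extend holomorphically to $0<\Re z<1/8$ and continuously to its
closure. On the right this holds because the argument of $U$ has future timelike
imaginary part. At $z=1/8$ that argument is $(2i\ell,\delta\n)$, so the right side
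is $\|e^{-\ell H}\xi\|^2$. The left side is at most $\|\Delta^{1/8}\xi\|^2$ in
modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cost}(a)]
Let $C\Omega$ be a pure signal of radius $r$ and energy $E$. Its output is
$\xi=\pi(C)\hO$, with $\pi(C)\in\hA(O)$. The modular operator of $\hA(O)$ is
$\Delta\otimes\Delta_{\rm r}$, so
\[
\|(\Delta\otimes\Delta_{\rm r})^{1/2}\xi\|=\|\pi(C^*)\hO\|=\|C^*\Omega\|\le1 .
\]
H\"older's inequality gives $\|(\Delta\otimes\Delta_{\rm r})^{1/8}\xi\|\le1$, and
Lemma~\ref{bdl} gives $\|(e^{-\ell H}\otimes\Delta_{\rm r}^{1/8})\xi\|\le1$. The
operators $H$ and $\Delta_{\rm r}$ act on different factors, and the scalar
inequality $y\le e^y$ yields
\[
\tfrac14\log_+\Delta_{\rm r}\le2\ell H+e^{-2\ell H}\Delta_{\rm r}^{1/4}.
\]
The visible energy of $\xi$ is at most $E$, so $\langle Y\rangle\le5+8\ell E$ in the
state $\xi$. Lemma~\ref{hardy} remains true after tensoring with $\HH$, and gives
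\[
\langle(\ell H_{\rm r})^{-1}\Pi\rangle\le c\,(1+\ell E).
\]
This inequality is linear in the state, so it holds for mixtures. By the
Cauchy--Schwarz inequality,
\[
p^2\le\langle\ell H_{\rm r}\rangle\,\langle(\ell H_{\rm r})^{-1}\Pi\rangle
\le c\,\ell\,\Delta E\,(1+\ell E).
\]
Finally, $1-F\le2p$ by (\ref{fid}).
\end{proof}

\subsection{Gates in a massive universe}

The next lemma is also of Jost--Lehmann--Dyson type. The first step of its proof
follows Fredenhagen's proof of the cluster theorem \cite{Fr}.

\begin{lemma}\label{gap}
Let $G(t,x)=\int e^{-i(q_0t-q_1x)}d\nu(q)$, where $\nu$ is a finite complex measure
on $\{q_0\ge|q_1|\}$. Let $G_+(t,x)$ be continuous for $\Im t\ge0$ and real $x$,
and holomorphic in $t$ for $\Im t>0$, with $|G_+|\le c\,e^{-b\Im t}$. If $G_+=G$ at
all real points with $|x|\ge|t|+r$, then $\nu$ vanishes on $\{q_0<b\}$.
\end{lemma}

\begin{proof}
Take $c\ge\|\nu\|$. Suppose that the minimum $\kappa$ of $q_0$ on the support of
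$\nu$ is less than $b$. Put $\gamma=(b+\kappa)/2$ and $u=(b-\kappa)/2$.

Fix $x$ with $d=|x|-r>0$. The functions $e^{-iut}G_+$ for $\Im t\ge0$ and
$e^{-iut}G$ for $\Im t\le0$ join across $(-d,d)$. They form a function $h$ that is
holomorphic off the two slits $\pm t\ge d$, with $|h|\le c\,e^{-\gamma|\Im t|}$.
Since $\Re\sqrt{d^2-t^2}\le d+|\Im t|$, the function $h(t)e^{\gamma\sqrt{d^2-t^2}}$
is bounded. Its modulus is at most $c$ on the slits, and hence everywhere. In the
variables $w=x+t$ and $v=x-t$, we obtain for all real $w$ and $v$
\[
\log|G|\le\log c-\gamma\sqrt{(w-r)_+(v-r)_+}-\gamma\sqrt{(-w-r)_+(-v-r)_+}\,.
\]

The function $G$ is bounded and holomorphic for $\Im w<0<\Im v$. So $\log|G|$ is at
most the Poisson integral of its boundary values in both variables. The Poisson
integral of $\sqrt{(w-r)_+}$ is $\Re\sqrt{w-r}$, and
$(\Re\sqrt z)^2=(|z|+\Re z)/2$. At $t=-i\tau$ with $\tau>0$, this gives
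\begin{align*}
\log|G(-i\tau,x)|&\le\log c-\gamma\big(\Re\sqrt{x-r+i\tau}\big)^2
-\gamma\big(\Re\sqrt{-x-r+i\tau}\big)^2\\
&\le\log c-\gamma(\tau-r).
\end{align*}
Thus $e^{\gamma z}G(-iz,x)$ is of exponential type in $\Re z\ge0$, and is bounded on
the imaginary axis and on the positive real axis. By Phragm\'en--Lindel\"of it is
bounded in the half-plane. By Paley--Wiener, the $q_0$-marginal of $e^{iq_1x}\nu$
vanishes on $[0,\gamma)$. This holds for every $x$, so $\nu$ vanishes on
$\{q_0<\gamma\}$. That contradicts $\gamma>\kappa$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{cost}(b)]
Let $f\in\Hr$ have energy at most $\varepsilon<\mu$, and put $\xi=\Omega\otimes f$.
Choose $M'$ with $2\varepsilon<M'<M$.

\emph{Step 1.} Let $C$ be local, with $C^*\Omega$ of energy at least $M'$. We claim
that $\langle\xi,\pi(C)\xi\rangle=0$. Let $X^*=(A\otimes1)\pi(B)$ with $A$ and $B$
local. For translations $y=(t,x,0,0)$ put
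\begin{align*}
G_+(t,x)&=\langle\hO,\pi(C)X(y)\xi\rangle
=\langle VC^*\Omega,\hU(y)X\hU(-y)\xi\rangle,\\
G(t,x)&=\langle\hO,X(y)\pi(C)\xi\rangle=\langle X^*\hO,\hU(-y)\pi(C)\xi\rangle .
\end{align*}
By Theorem~\ref{cons} these satisfy the hypotheses of Lemma~\ref{gap} with
$b=M'-\varepsilon$. The vectors $X^*\hO=(A\otimes1)VB\Omega$ are total. Hence
$\pi(C)\xi$ has energy at least $M'-\varepsilon>\varepsilon$, and is orthogonal to
$\xi$.

\emph{Step 2.} Let $m_1,\dots,m_k$ be the finitely many points of the mass spectrum
on $\Omega^\perp$ below $M'$, and let $D=\prod_i(\Box+m_i^2)$. Let $C_0$ be local with
$\omega(C_0)=0$. For a real $g\in C_c^\infty(\mathbb R^4)$, Step 1 applies to
$C=\int(Dg)(x)\,C_0(x)\,dx$. Therefore $h(x)=\langle\xi,\pi(C_0(x))\xi\rangle$ solves
$Dh=0$, and its Fourier transform is supported in $\{|q_0|\ge m\}$. But $\xi$ has
energy at most $\varepsilon$, so the support also lies in $\{|q_0|\le\varepsilon\}$.
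Hence $h=0$. By normality, for every wedge $W$ and every $A\in\A(W)$,
\begin{equation}\label{looks}
\langle\xi,\pi_W(A)\xi\rangle=\|f\|^2\,\omega(A).
\end{equation}

\emph{Step 3.} Let $C\in\A(W)$ and $A\in\A(W^R)'$. Write $\pi(A)$ for
$\pi_{(W^R)'}(A)$, which commutes with $C\otimes1$. Then
\[
AK_f^*C\Omega=AV^*(C\otimes1)\xi=V^*(C\otimes1)\pi(A)\xi .
\]
By (\ref{looks}) this has norm at most $\|f\|\,\|C\|\,\|A\Omega\|$. So $K_f^*$
respects all wedges, as $K_f$ does. By Lemma~\ref{lower}, $K_f$ commutes with $H$.
By (\ref{Kcov}) and injectivity of $f\mapsto K_f$, we get $H_{\rm r}f=0$.

Thus $H_{\rm r}\ge\mu\,\Pi$. So $p\le\Delta E/\mu$, and (\ref{fid}) gives the bound.
\end{proof}

\subsection{A gate that pays the minimum}

We finish the proof of Theorem~\ref{cost}(b). Let $0<m\le M\le2m$, so that
$\mu=M/2$. Take free real scalar fields $\phi$, $\psi$ and $\psi'$ of masses $\mu$,
$m$ and $m$. Let the visible theory be the part invariant under
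$(\phi,\psi)\mapsto(-\phi,-\psi)$, acting on the even subspace. It inherits wedge
duality from the free fields, because their modular conjugations restrict to it.
Its least mass is $m$, and its continuum begins at $2\mu=M$.

Let $V$ transfer every quantum of $\phi$ and of $\psi'$ to two free reservoir fields
of the same masses, and turn every quantum of $\psi$ into a quantum of $\psi'$. In
the Heisenberg picture, $\Phi$ takes the vacuum expectation in $\phi$ and $\psi$,
renames $\psi'$ as $\psi$, and averages over the sign flip. Each step preserves the
wedge algebras and the vacuum, so $\Phi$ is a gate of range zero. The only
translation-invariant vector along the $x^1$-axis in the reservoir is the Fock
vacuum, so there is no parameter $\alpha$.

Choose $k$ orthonormal wave packets of $\phi$, each of energy at most $\mu+\delta$.
Add to each one a quantum of $\psi$ in a fixed packet. Let $\rho_k$ be the uniform
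mixture of these $k$ even states, and let
\[
\rho=(1-s)|\Omega\rangle\langle\Omega|+s\rho_k,\qquad0\le s\le1 .
\]
Then $s\mu\le\Delta E\le s(\mu+\delta)$. The reservoir records which of the $k+1$
states was sent. The visible output is either the vacuum or one fixed state of
$\psi'$. So every decoder has entanglement fidelity at most $(1-s)^2+s^2/k^2$.
Letting $k\to\infty$ and $\delta\to0$ gives $(1-\Delta E/\mu)^2$, as claimed.

\begin{remark}
{\rm The theorems apply to every process described by a gate, whether or not a
black hole takes part. They assume flat space, a finite range, an exactly stable
vacuum, and outputs that stay in the vacuum sector. We have not shown that quantum
gravity meets these conditions, and we make no claim about an expanding universe.
Laws that disturb the vacuum slightly, as allowed in \cite{UW}, are not excluded.
We do not claim that the bound in Theorem~\ref{cost}(a) is optimal.}
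\end{remark}

\end{document}
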